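\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[prop]{Definition}
\newtheorem{example}[prop]{Example}

\newcommand{\bF}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\frs}{\mathfrak s}
\newcommand{\CF}{\mathit{CF}^-}
\newcommand{\Spinc}{\operatorname{Spin}^c}
\newcommand{\PD}{\operatorname{PD}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\as}{\boldsymbol\alpha}
\newcommand{\bs}{\boldsymbol\beta}
\newcommand{\ds}{\boldsymbol\delta}
\newcommand{\xs}{\mathbf x}
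\newcommand{\ys}{\mathbf y}
\newcommand{\ps}{\mathbf p}
\newcommand{\qs}{\mathbf q}
\newcommand{\ws}{\mathbf w}
\newcommand{\zs}{\mathbf z}

\title{Foams and functoriality in Heegaard Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We associate maps on the curved Heegaard Floer complexes of bipartite spatial graphs to foams in 4-manifolds, and prove invariance and a composition law. The seams may have any valence and any position. Zemke's link cobordism maps are the case of orientable foams of valence two. The remaining foams of valence two give maps for non-orientable link cobordisms in arbitrary oriented 4-manifolds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Heegaard Floer homology, introduced by Ozsv\'ath and Szab\'o \cite{OSdisks,OStri}, assigns chain complexes to 3-manifolds and chain maps to cobordisms. Its refinements for knots and links \cite{OSknots,Ras,OSlinks} are also functorial. This was proved by Juh\'asz \cite{Juh} for the hat version, and by Zemke \cite{Zem} for the full, curved link Floer complex. Zemke's theorem applies to an oriented surface in a 4-manifold, divided by a 1-manifold into a $\ws$-part and a $\zs$-part.

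The complexes themselves exist more generally. A Heegaard diagram with any positive number of basepoints in each component of $\Sigma\setminus\as$ and $\Sigma\setminus\bs$ describes a bipartite graph in a 3-manifold, with one edge for each basepoint, and still has a Floer complex \cite{AEref,Bao,HO}. Multi-based links are graphs whose vertices have valence two. The natural cobordisms between bipartite graphs are foams, in the spirit of \cite{Kho}. In this paper we prove functoriality for all such foams.

Fix a finite set $\mathbf P$ of colors, and let
\[
R=\bF_2[X_\kappa:\kappa\in\mathbf P].
\]
To a bipartite graph $G\subset Y$ with colored edges, and a $\Spinc$ structure $\frs$ on the complement of its vertices, one associates a free $R$-module $\CF(Y,G,\frs)$. It has an endomorphism $\partial$ with
\begin{equation}\label{eq:curv}
\partial^2=\omega_G\cdot\id,\qquad \omega_G=\sum_{v}\ \prod_{e\ni v}X_e .
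\end{equation}
Here $v$ runs over the vertices, and $X_e$ is the variable for the color of the edge $e$.

A \emph{foam} $\cF$ in a 4-manifold $W$ consists of colored, oriented surfaces, called \emph{facets}, attached along an oriented 1-manifold $\cA$, whose components are called \emph{seams}. Each facet induces the given orientation on the seams. Any positive number of sheets may meet along a seam. A seam may be closed, may have both ends on the same side of $W$, and may permute its sheets. Precise definitions are in Section~\ref{sec:foams}.

\subsection{Invariants of foams}

Our main results are the following two theorems.

\begin{mainthm}\label{thm:A}
Let $(W,\cF)\colon(Y_0,G_0)\to(Y_1,G_1)$ be a foam, and let $\frs\in\Spinc(W,\cF)$. There is an $R$-linear chain map
\[
F_{W,\cF,\frs}\colon \CF(Y_0,G_0,\frs|_{Y_0})\to\CF(Y_1,G_1,\frs|_{Y_1})
\]
whose $R$-linear chain homotopy class is a diffeomorphism invariant of $(W,\cF,\frs)$. The identity foam induces the identity map.
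\end{mainthm}

\begin{mainthm}\label{thm:B}
Suppose that $(W,\cF)=(W_2,\cF_2)\circ(W_1,\cF_1)$, and that the structures $\frs_i\in\Spinc(W_i,\cF_i)$ agree on the common end. Then
\[
F_{W_2,\cF_2,\frs_2}\circ F_{W_1,\cF_1,\frs_1}\simeq
\sum_{\substack{\frs\in\Spinc(W,\cF)\\ \frs|_{W_i}=\frs_i}}F_{W,\cF,\frs}.
\]
\end{mainthm}

\subsection{Reduction to the link and graph TQFTs}

A decorated link cobordism becomes a foam of valence two if we take its dividing set as $\cA$ and reverse the orientation of its $\ws$-part. Theorems~\ref{thm:A} and~\ref{thm:B} extend the two main theorems of \cite{Zem} in the following sense.

\begin{mainthm}\label{thm:C}
If $(W,\cF)$ comes from a decorated link cobordism, then $\Spinc(W,\cF)$ is canonically identified with $\Spinc(W)$, and $F_{W,\cF,\frs}$ is chain homotopic to Zemke's link cobordism map.
\end{mainthm}

Setting a variable equal to $1$ erases the facets of that color.

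\begin{mainthm}\label{thm:D}
Let $\cF'$ be obtained from $\cF$ by deleting all facets of color $\kappa$, and suppose that every seam still meets a facet. Then
\[
F_{W,\cF,\frs}|_{X_\kappa=1}\simeq F_{W,\cF',\frs}.
\]
\end{mainthm}

In particular, erasing the $\zs$-part of a decorated link cobordism leaves a foam of valence one. By \cite[Theorem~C]{Zem}, the map of this foam is a graph cobordism map from \cite{ZemGraph}. The graph TQFT and the link TQFT therefore sit in valences one and two of a single theory.

\subsection{Non-orientable link cobordisms}

Following \cite{CMW,Fan}, a \emph{disorientation} of a surface is a proper 1-submanifold $\cA$, together with an orientation of its complement which flips across $\cA$. Disorientations of links are defined in the same way. We require $\cA$ to meet every component.

\begin{maincor}\label{cor:E}
Let $\Lambda$ be a compact, properly embedded surface, orientable or not, which meets every component of an oriented cobordism $W$. Every disorientation of $\partial\Lambda$ extends over $\Lambda$. Each extension makes $\Lambda$ a foam, and so gives maps on the full curved link Floer complexes which satisfy Theorems~\ref{thm:A} and~\ref{thm:B}. If $H_1(W,\partial W;\Z)$ has no $2$-torsion, the set of $\Spinc$ structures indexing these maps is nonempty.
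\end{maincor}

With one color, these are maps on the unoriented link Floer complex of \cite{OSS}. Fan \cite{Fan} constructed maps on unoriented link Floer homology when $W=[0,1]\times Y$, the surface is homologically trivial and the $\Spinc$ structure is torsion. He asked whether maps exist for general $W$ \cite[Question~1.2]{Fan}. Corollary~\ref{cor:E} shows that they do. In Example~\ref{ex:RP2}, a projective plane in $S^4$ and its mirror image are found to have the invariants $1$ and $X$, in some order.

\subsection{Comparison to other constructions}

The closest earlier work, besides \cite{Zem,Fan}, is the tangle TQFT of Alishahi and Eftekhary \cite{AEtangle}. For graphs, their theorem covers the foams in which every seam runs from one end to the other and the facets satisfy a stability condition. It assumes that the curvature vanishes, and is stated on homology. They also allow boundary components of positive genus, which we do not. From them we take the stability condition, and the idea of treating all saddles of a facet at once by means of a distinguished generator. Sections~\ref{sec:flat} and~\ref{sec:stable} develop this idea for curved complexes, on the chain level.

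To pass to arbitrary foams, we remove small balls along the seams until the foam becomes stable. Zemke used such punctures to supply missing ends. Here they replace the critical points of the seams altogether, so we need no Cerf theory for foams. Invariance reduces to a single \emph{zigzag identity}, Proposition~\ref{prop:zigzag}, which we prove in every valence. In valences one and two it corresponds to relations in \cite{ZemGraph,Zem}. Its proof uses an explicit formula for a band map, which has the shape of the grid saddle maps of \cite{Sar,OSS}.

Among related results, Nahm \cite{Nahm} studies band maps on unoriented link Floer homology, and Eftekhary \cite{Eft} constructs a decoration-independent theory for oriented link cobordisms. Ballinger and Dunkerley \cite{BD} use cobordisms of spatial graphs, including foams with singular points, to bound the invariant $\Upsilon$.

We work only over $\bF_2$. We do not obtain a lift to $\Z$, which for links has been announced by Abouzaid and Manolescu \cite{AM}. We also do not treat the grading formula requested in the second half of Fan's question, and we have not compared our maps with his.

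\subsection{Conventions and organization}

All maps and homotopies are $R$-linear, and so preserve the filtration by powers of the variables. We write $\simeq$ for chain homotopy. Corners are rounded without comment.

Section~\ref{sec:foams} defines foams, and Section~\ref{sec:complexes} collects the Floer theory that we use. Section~\ref{sec:flat} defines maps for facets lying in a fixed 3-manifold. Section~\ref{sec:stable} treats stable foams. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:invariance}, and the remaining results in Section~\ref{sec:reductions}.

\section{The category of foams}\label{sec:foams}

\begin{define}
A \emph{graph} $(Y,G)$ is a closed oriented 3-manifold $Y$, possibly disconnected or empty, with an embedded finite graph $G$ meeting every component. Each vertex has type $\alpha$ or $\beta$ and valence at least one. Each edge is colored, and runs from an $\alpha$-vertex to a $\beta$-vertex.
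\end{define}

Each vertex comes with a ball in which $G$ is a cone. Removing these balls leaves the \emph{exterior} $M$, with boundary $\partial_\alpha M\sqcup\partial_\beta M$, and the tangle $T=G\cap M$. We write $\theta_k\subset S^3$ for the suspension of $k$ points of $S^2$. Its exterior is $[0,1]\times S^2$.

\begin{define}
A \emph{foam} $(W,\cF)\colon(Y_0,G_0)\to(Y_1,G_1)$ is a compact oriented 4-manifold with $\partial W=-Y_0\sqcup Y_1$, and a closed subset $\cF$ which meets every component and satisfies $\cF\cap Y_i=G_i$. It is equipped with the following structure.
\begin{enumerate}
\item There is a properly embedded oriented 1-manifold $\cA\subset\cF$ whose boundary is the set of vertices. It has a $D^3$-bundle neighborhood $\nu(\cA)$ extending the vertex balls. In each fiber, $\cF$ is the cone on a nonempty finite set.
\item In the \emph{exterior} $E=W\setminus\operatorname{int}\nu(\cA)$, the set $S=\cF\cap E$ is a properly embedded oriented surface with corners, with no closed components. Its components, the facets, are colored compatibly with $G_0$ and $G_1$.
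\item The oriented boundary of $S$ consists of $-T_0$, $T_1$ and the \emph{sides}. The sides lie in the sphere bundle $\partial_hE$ of $\nu(\cA)$, are transverse to its fibers, and cover $\cA$ preserving orientation.
\end{enumerate}
\end{define}

A diffeomorphism of foams is an orientation-preserving diffeomorphism of exteriors which respects the fibers of $\partial_hE$ and the colored, oriented facets. Diffeomorphisms of graphs are defined similarly. The two ends of a seam contribute the same monomial to \eqref{eq:curv}, so $\omega_{G_0}=\omega_{G_1}$.

\begin{define}
A foam is \emph{stable} if every seam runs from $Y_0$ to $Y_1$, and every facet either is a rectangle or contains at least two edges of $T_0$. A stable foam is a \emph{product foam} if all of its facets are rectangles.
\end{define}

A product foam is a copy of $[0,1]\times G_0$, embedded in an arbitrary cobordism $W$. In a stable foam, each facet has equally many incoming and outgoing edges. It follows that a composition of stable foams is stable.

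\subsection{$\Spinc$ structures}

Orient the spheres of $\partial M$, and the fibers of $\partial_hE$, so that edges and facets meet them positively. Let $\Spinc(Y,G)$ and $\Spinc(W,\cF)$ be the sets of $\Spinc$ structures on $M$ and $E$ for which $c_1$ evaluates to $2$ on each of these spheres.

Evaluating $c_1$ on $\partial M$ shows that $\Spinc(Y,G)$ is empty unless each component of $Y$ has equally many $\alpha$- and $\beta$-vertices. This balancing condition is therefore automatic wherever a $\Spinc$ structure is given.

\begin{lem}\label{lem:spinc}
The set $\Spinc(W,\cF)$ is nonempty if and only if $[\cA]=0$ in $H_1(W,\partial W;\Z)$. In that case it is an affine space over $H^2(W;\Z)$.
\end{lem}

\begin{proof}
An element differs from the restriction of a $\Spinc$ structure on $W$ by a class in $H^2(E)$ that evaluates to $1$ on every fiber sphere. Consider the exact sequence
\[
0\to H^2(W)\to H^2(E)\to H^3(W,E)\to H^3(W).
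\]
Such a class exists exactly when the Thom class of $\cA$ vanishes in $H^3(W)\cong H_1(W,\partial W)$. Any two differ by an element of $H^2(W)$.
\end{proof}

\subsection{Punctures}

To \emph{puncture} a foam at a point of a seam of valence $k$, remove the part of $\nu(\cA)$ over a small interval around the point. This creates a new end $(S^3,\theta_k)$, which we may declare to be incoming or outgoing. The exterior $E$ and the surface $S$ are unchanged, since a piece $[0,1]\times S^2$ of $\partial_hE$ has merely been relabeled as an end. In particular, $\Spinc(W,\cF)$ is unchanged.

\section{The Floer complexes and 4-dimensional handle maps}\label{sec:complexes}

In this section we recall the complexes, and the maps for handles attached away from the graph.

\subsection{Heegaard diagrams}

A \emph{diagram} $(\Sigma,\as,\bs,\ps)$ for $(Y,G)$ has a surface $\Sigma$ which splits $M$ into compression bodies $U_\alpha$ and $U_\beta$, and meets each edge in one basepoint of $\ps$. The curves $\bs$ form a \emph{cut system} for $(U_\beta,T)$. That is, they bound disjoint disks in $U_\beta\setminus T$ which cut this pair into a collar of $(\partial_\beta M,T\cap\partial_\beta M)$. The same holds for $\as$.

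A generator $\xs\in\mathbb T_\alpha\cap\mathbb T_\beta$ determines $\frs(\xs)\in\Spinc(Y,G)$, by modifying a gradient vector field near the flow lines through $\xs$. The module $\CF(Y,G,\frs)$ is freely generated by the $\xs$ with $\frs(\xs)=\frs$. Its differential counts holomorphic disks of index one with the \emph{weight} $\prod_{p\in\ps}X_p^{n_p(\phi)}$. Each component of $\Sigma\setminus\as$ or $\Sigma\setminus\bs$ contributes its weight to $\partial^2$, by the count of boundary degenerations in \cite[Theorem~5.5]{OSlinks}. This gives \eqref{eq:curv}.

We always assume that a diagram or multi-diagram is \emph{admissible}: in the given $\Spinc$ structure, every nonzero, nonnegative sum of doubly periodic domains has positive Maslov index. This makes all counts finite. It is arranged by winding the $\alpha$-curves, once the remaining systems are admissible among themselves; see \cite[Sections~5 and~8]{OSdisks} and \cite{AEref}.

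The diagram $S^2$, with no curves, identifies $\CF(S^3,\theta_k)$ with $R$. The identification is canonical, since $1$ is the only unit of $R$. We accordingly identify
\begin{equation}\label{eq:theta}
\CF(Y\sqcup S^3,G\sqcup\theta_k)=\CF(Y,G).
\end{equation}

\subsection{Holomorphic triangles}

We write $f$ for the map counting holomorphic triangles of index zero, with the same weights. We use three known facts.

\begin{itemize}
\item[(H1)] The maps $f$ are chain maps, and are associative up to homotopy \cite[Section~8]{OSdisks}.

\item[(H2)] Attach a \emph{tube} to a Heegaard triple, away from its curves and basepoints. Add to each system a curve parallel to the core of the tube, so that any two of these meet in points $\theta^+,\theta^-$, with two thin bigons from $\theta^+$ to $\theta^-$. If the ends of the tube are stretched sufficiently, then
\begin{align*}
f(\xs\times\theta^+,\ys\times\theta^+)&=f(\xs,\ys)\times\theta^+,\\
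f(\xs\times\theta^\pm,\ys\times\theta^\mp)&=f(\xs,\ys)\times\theta^-+(\cdots)\times\theta^+ .
\end{align*}
This is \cite[Theorem~8.8]{ZemGraph}, restated in \cite[Proposition~5.3]{Zem}.

\item[(H3)] Let $\bs'$ be a sufficiently small Hamiltonian translate of $\bs$. For a suitable almost complex structure, the only index zero triangles on $(\Sigma,\as,\bs,\bs')$ with a vertex at the top generator of $(\bs,\bs')$ that contribute are the small ones. These join each generator to its nearest point, and each counts once. See \cite[Proposition~11.1]{HHSZ} and its proof.
\end{itemize}

These statements are proved by counting curves in each homotopy class separately. They therefore hold for any placement of the basepoints, outside the tube in the case of (H2).

\subsection{Distinguished generators}

Let $\bs^0,\dots,\bs^r$ be systems of $\ell$ disjoint curves on $\Sigma$, and let $\ps$ be a set of colored basepoints. Let $\ws$ be a set of auxiliary points. Assume that each component of $\Sigma\setminus\bs^i$ is planar and contains exactly one point of $\ws$, and that the systems are related by isotopies and handleslides in $\Sigma\setminus\ws$.

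Let $C_\ws(\bs^i,\bs^j)$ be the Floer complex in the torsion $\Spinc$ structure, with an extra variable $U_w$ for each $w\in\ws$. It is relatively graded by $\mu-2n_\ws$. Thus $U_w$ has degree $-2$ and $R$ has degree zero.

Call the tuple \emph{sharp} if the following hold.
\begin{itemize}
\item[(S1)] Each pair of systems has exactly $2^\ell$ generators.
\item[(S2)] If a periodic domain $P$ vanishes at every point of $\ws$, then its multiplicities on the basepoints of each color sum to zero. If also $P\ge0$, then $P=0$.
\end{itemize}

\begin{lem}\label{lem:sharp}
Suppose that the tuple is sharp.
\begin{enumerate}
\item The complex $C_\ws(\bs^i,\bs^j)$ has zero curvature and a unique generator $\Theta_{ij}$ of maximal degree. This generator is a cycle, and freely generates the top-degree homology over $R$.
\item Let $\psi$ be a class of triangles from $\Theta_{01},\Theta_{12}$ to a generator $\ys$, which vanishes on $\ps\cup\ws$. If $\mu(\psi)=0$ or $\ys=\Theta_{02}$, then $f(\Theta_{01},\Theta_{12})=\Theta_{02}$.
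\end{enumerate}
\end{lem}

\begin{proof}
By (S2), two classes with the same vertices and the same multiplicities on $\ws$ have the same weight. The components of $\Sigma\setminus\bs^i$ and $\Sigma\setminus\bs^j$ containing a given point of $\ws$ also have the same weight, so the curvature vanishes.

Set all color variables to $1$ and all $U_w$ to $0$. This gives the hat complex of two handleslide-equivalent systems, which is weakly admissible by (S2). Its homology is $H_*(T^\ell)$, by handleslide invariance \cite{OSdisks,OSlinks}. By (S1), the hat differential vanishes, every generator lies in the torsion $\Spinc$ structure, and exactly one generator has maximal degree. Normalize this degree to be $0$.

The full complex is $R\cdot\Theta_{ij}$ in degree $0$ and vanishes in positive degrees. A disk counted by $\partial\Theta_{ij}$ must end in degree $-1$ and miss $\ws$. Each coefficient of $\partial\Theta_{ij}$ is therefore a single monomial times a coefficient of the hat differential. It is zero, which proves (1).

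In the hat complexes, the product of the top generators is the top generator. Hence $f$ preserves the normalized gradings, and $\ys=\Theta_{02}$ under either hypothesis of (2). Every triangle counted by $f(\Theta_{01},\Theta_{12})$ ends at $\Theta_{02}$ and misses $\ws$. It therefore has the weight of $\psi$, which is $1$, and (2) follows from the hat computation.
\end{proof}

\subsection{Maps for product foams}

\begin{prop}\label{prop:product}
The complexes of the admissible diagrams for $(Y,G,\frs)$ are related by canonical homotopy equivalences. Diffeomorphisms act on $\CF(Y,G,\frs)$, and isotopic diffeomorphisms induce homotopic maps.

A product foam $\cC$ with a $\Spinc$ structure induces a map $F_{\cC,\frs}$, and these maps satisfy Theorems~\ref{thm:A} and~\ref{thm:B}. The map is computed from any decomposition into $1$-, $2$- and $3$-handles attached away from the graph, in this order, as follows.
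\begin{itemize}
\item A $1$-handle adds a tube, and sends $\xs$ to $\xs\times\theta^+$.
\item The $2$-handles act by $f(\Theta,-)$, for a triple $(\as',\as,\bs)$ subordinate to an $\alpha$-bouquet of the attaching link. Here $\Theta$ is the top class of $(\as',\as)$.
\item A $3$-handle removes a tube, and takes the coefficient of $\theta^-$.
\end{itemize}
\end{prop}

\begin{proof}
For links, this is contained in \cite[Sections~3, 5, 12 and~13]{Zem}. For general graphs it is contained in \cite[Theorems~1.1 and~1.2]{AEtangle}, when each component has zero curvature and one passes to homology. We explain why the proof in \cite{Zem} gives the combined statement.

Its topological input consists of the moves between sutured Heegaard diagrams and the relations among them \cite{JTN}, and the moves between handle decompositions of special cobordisms \cite{Juh}. These hold for every balanced sutured manifold, and in particular for $M\setminus\nu(T)$. Apart from admissibility, which was discussed above, the basepoints enter in two ways.

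First, the transition maps and the 2-handle maps use a top class. It belongs to a pair of systems which differ by small translates, handleslides, and pairs of curves meeting once. Destabilize the latter pairs, and put an auxiliary point beside one basepoint in each region. The standard diagram is then sharp. Lemma~\ref{lem:sharp} provides the class and its uniqueness, so all relations deduced from uniqueness and (H1) remain valid.

Second, the other relations are proved by neck stretching. They are stabilization invariance \cite{OSdisks,OStri}, handleswap invariance \cite[Section~9]{JTN}, (H2), commutation of two tubes \cite[Lemma~5.4]{Zem}, and handle cancellation \cite[Theorems~9.7 and~9.11]{ZemGraph}. Each concerns the insertion of a fixed piece that contains no basepoints. Each equates the count in a given class with the count over classes that have the same multiplicities outside that piece. Such an equality holds wherever the basepoints lie.

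Finally, boundary degenerations have index at least two. They contribute to $\partial^2$ and to none of these relations, so the curvature plays no further role.
\end{proof}

\section{Maps for flat foams}\label{sec:flat}

In this section we define maps for foams whose facets lie in a single 3-manifold.

A \emph{flat surface} is an embedded surface $S\subset M$ whose components are colored, oriented and have the form of the facets of a stable foam. Its boundary consists of two tangles $-T_0$ and $T_1$, each defining a graph with exterior $M$, and of sides in $\partial M$. Each side is an arc from an endpoint of $T_0$ to an endpoint of $T_1$.

Choose $h\colon S\to[0,1]$ with $h^{-1}(i)=T_i$, strictly monotone on the sides. The graph of $h$ in $[0,1]\times M$ is a stable foam $\cS$, which we call \emph{flat}. Its isotopy class is independent of $h$, by convexity.

\subsection{Dual systems of arcs}

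\begin{lem}\label{lem:cover}
There is a simple branched cover $(s,t)\colon S\to[0,1]^2$ with $t^{-1}(i)=T_i$, such that $s^{-1}(0)$ and $s^{-1}(1)$ are the $\alpha$-sides and the $\beta$-sides.
\end{lem}

\begin{proof}
This is clear for a rectangle. A component with $n\ge2$ incoming edges is determined by its genus $g$ and the numbers $n_1,\dots,n_k$ of incoming edges on its boundary circles. Write a permutation of cycle type $(n_1,\dots,n_k)$ as a product of $n-k$ transpositions. Append $k-1$ squares of transpositions which connect its cycles, and then $g$ further squares. The cover with this monodromy is connected, has the required boundary, and has Euler characteristic $2-2g-k$.
\end{proof}

We arrange that the branch points $(s_i,t_i)$, $1\le i\le m$, have distinct $s$-coordinates and distinct $t$-coordinates. Let $a_i$ and $d_i$ be the arcs through the $i$th ramification point which cover $\{s_i\}\times[t_i,1]$ and $\{s_i\}\times[0,t_i]$. Arcs with different indices are disjoint, and $a_i$ meets $d_i$ once. Cutting $S$ along the $a_i$ leaves a collar of $T_0$. Cutting along the $d_i$ leaves a collar of $T_1$.

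If $m=1$, we call $S$ a \emph{band}. Then one component is an octagon and the others are rectangles.

\subsection{Definition of the map}

Remove a collar of the $\alpha$-sides from $S$, and let $H$ be a regular neighborhood of the union of the rest with $\partial_\beta M$. Take a Heegaard diagram $(\Sigma,\as,\ds)$ for the complement of $H$, with the removed collars playing the role of the tangle. Then $U_\beta$ is obtained from $H$ by adding 1-handles dual to $\ds$. The surface $\Sigma$ meets $S$ in short arcs joining $T_0$ to $T_1$. We keep all curves disjoint from these arcs and treat each arc as one basepoint.

From each $\beta$-vertex, run an arc straight out of $H$, missing $S$, and continue it to $\Sigma$. Let $\ws$ be the set of endpoints. For $i=0,1$, let $\bs^i$ be a cut system for the union of $T_i$ and these arcs. We call $(\Sigma,\as,\bs^0,\bs^1)$ a \emph{triple for $S$}.

In the \emph{model triple}, $\bs^0$ consists of $\ds$ and the boundaries of the disks $a_i\times[-1,1]\subset H$. The system $\bs^1$ consists of a small translate of $\ds$ and the boundaries of the disks $d_i\times[-1,1]$.

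\begin{lem}\label{lem:model}
In the model triple, the pair $(\bs^0,\bs^1)$ is sharp.
\end{lem}

\begin{proof}
Both systems are cut systems for the auxiliary arcs in $U_\beta$, so they are equivalent in $\Sigma\setminus\ws$. Corresponding curves meet twice and other pairs are disjoint. This gives (S1).

Let $P$ be periodic and vanish on $\ws$. Fix a component of $S$. For generic $(s,t)$, add the multiplicities of $P$ at the points over $(s,t)$ in the copy of this component lying in $S\times\{1\}\subset\partial H$. As $s$ passes $s_i$, two of these points cross the same curve in opposite directions. The sum is therefore independent of $s$. Near $s=1$ each term is a multiplicity at $\ws$, so the sum is zero. Near $s=0$ it is the total multiplicity on the basepoints of the component. This proves the first half of (S2).

If $P\ge0$, it follows that $P$ vanishes on $S\times\{1\}$. Every region meets this set, except for the thin bigons between $\ds$ and its translate. These now have opposite multiplicities in pairs, so $P=0$.
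\end{proof}

Any other choice of $(\bs^0,\bs^1)$ is related to the model by graded transition maps. The top-degree homology of $C_\ws(\bs^0,\bs^1)$ is thus always free of rank one over $R$. Let $\Theta_S$ be a cycle representing its unique generator. Set the $U_w$ equal to $1$, and define
\[
F_S(\xs)=f(\xs,\Theta_S).
\]
The triple describes $[0,1]\times M$ with a neighborhood of a 1-complex removed, so $F_S$ preserves each $\Spinc$ structure.

\begin{lem}\label{lem:flatinv}
The homotopy class of $F_S$ depends only on $S\subset M$, and is natural under diffeomorphisms.
\end{lem}

\begin{proof}
Adding a boundary to $\Theta_S$ changes $F_S$ by a homotopy. Two diagrams for the complement of $H$ are related by isotopies of $\Sigma$, stabilizations, and isotopies and handleslides of $\as$ and $\ds$ \cite[Proposition~2.37]{JTN}. The points of $\ws$ can be moved within their regions, so we may assume that each elementary move misses them.

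The transition map for a change of $\bs^0$ or $\bs^1$ is a triangle map with a top class. It is a graded isomorphism on the homology of $C_\ws(\bs^0,\bs^1)$, and so preserves $[\Theta_S]$. By (H1), the corresponding transition maps commute with $F_S$. This also covers moves of $\ds$. Moves of $\as$ commute with $F_S$ by (H1), stabilizations by the stabilization invariance of triangle maps \cite{OStri}, and isotopies of $\Sigma$ tautologically.
\end{proof}

If all components of $S$ are rectangles, then $\bs^1$ is a translate of $\bs^0$. In this case $F_S$ is the map induced by the isotopy from $T_0$ to $T_1$ along $S$.

\subsection{Two relations}

\begin{lem}\label{lem:stack}
Let $S=S_1\cup S_2$ be a flat surface, where the flat surfaces $S_1$ and $S_2$ meet along the outgoing tangle of $S_1$ and the incoming tangle of $S_2$. Then $F_S\simeq F_{S_2}F_{S_1}$.
\end{lem}

\begin{proof}
Stack branched covers for $S_1$ and $S_2$, and take the model triple for $S$. Call its two systems $\bs^0$ and $\bs^2$. Define $\bs^1$ using translates of $\ds$, of the $d_i$-curves for branch points in $S_1$, and of the $a_i$-curves for branch points in $S_2$. Then $(\as,\bs^0,\bs^1)$ is a triple for $S_1$, in which the $a_i$-curves of $S_2$ serve as additional $\delta$-curves. Similarly, $(\as,\bs^1,\bs^2)$ is a triple for $S_2$.

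The tuple $(\bs^0,\bs^1,\bs^2)$ is sharp by the proof of Lemma~\ref{lem:model}. Indeed, the two sheets at a branch point cross every parallel copy of a curve in opposite directions, and thin strips between parallel copies are treated as the $\delta$-bigons were.

Among each three corresponding curves, one of the consecutive pairs consists of small translates. There, $\Theta_{01}$ or $\Theta_{12}$ uses the point $\theta^+$, because the thin bigons miss $\ws$. We therefore have a small nearest-point triangle for each three corresponding curves. These triangles are disjoint and miss $\ps\cup\ws$, and together they form a class of index zero. Lemma~\ref{lem:sharp} gives $f(\Theta_{S_1},\Theta_{S_2})=\Theta_S$, and (H1) completes the proof.
\end{proof}

Let $V$ be a regular neighborhood of $\partial M\cup S$. Suppose that $\cD$ is a cobordism of exteriors which contains $[0,1]\times V$ as a neighborhood of its horizontal boundary. Let $\cD_i$ be the product foam $(\cD,[0,1]\times T_i)$. Moving the height of $S$ within $[0,1]\times V$ gives an isotopy from $\cS\circ\cD_0$ to $\cD_1\circ\cS$.

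\begin{lem}\label{lem:slide}
In this situation, $F_SF_{\cD_0,\frs}\simeq F_{\cD_1,\frs}F_S$.
\end{lem}

\begin{proof}
Decompose $\cD$ into 1-, 2- and 3-handles attached away from $V$. For a 1- or 3-handle, take a triple for $S$ and add a tube disjoint from $H$. The new distinguished generator is $\Theta_S\times\theta^+$, so the claim follows from (H2).

For the 2-handles, choose an $\alpha$-bouquet disjoint from $H\cup S$, and a diagram for the complement of $H$ and the bouquet. This gives a quadruple $(\as',\as,\bs^0,\bs^1)$. Its subtriples $(\as',\as,\bs^i)$ compute the two handle maps, and its other two subtriples are triples for $S$. Now apply (H1). There is no sum over $\Spinc$ structures, since a triple for $S$ describes a product cobordism.
\end{proof}

\subsection{A formula for band maps}

Reversing the orientations of all edges and facets exchanges the two types of vertices. It replaces a diagram by $(-\Sigma,\bs,\as,\ps)$, which has the same complex. Applying our construction to the reversed surface therefore gives a second map $F'_S$, which changes the $\alpha$-curves. We now show that the two agree for a band.

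Choose coordinates $(u,v,z)$ on a box in which the octagon is the saddle
\[
z=uv,\qquad |u|,|v|\le1,
\]
with four thin legs leaving its corners. Here $T_0$ is $\{u=\pm1\}$ and $T_1$ is $\{v=\pm1\}$. The upper legs go to $\beta$-vertices and the lower legs to $\alpha$-vertices.

Thicken $\partial_\beta M$, the upper half of the box, the upper legs, and the $\beta$-halves of the rectangles. Do the same on the $\alpha$-side, and choose a sutured Heegaard diagram for what remains. We obtain a Heegaard surface $\Sigma$ which meets the box in the disk $D=\{z=0\}$. Only two curves enter $D$, namely
\[
\alpha_1=\{u=v\},\qquad \beta_1=\{u=-v\}.
\]
They cross at the origin $c$.

With the basepoints $(\pm1,0)$ in $D$, this is a diagram $(\Sigma,\as,\bs,\ps)$ for $T_0$. With the basepoints $(0,\pm1)$ instead, it is a diagram $(\Sigma,\as,\bs,\qs)$ for $T_1$. We call it a \emph{special diagram}. Let $X$ be the variable of the octagon.

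\begin{prop}\label{prop:band}
In a special diagram, both $F_S$ and $F'_S$ are given by
\[
\xs\mapsto X^{\epsilon(\xs)}\xs .
\]
Here $\epsilon$ is the indicator function of one of the conditions $c\in\xs$ or $c\notin\xs$. Which one occurs depends only on the oriented picture in $D$, and reversing the orientation of $\Sigma$ exchanges the two.
\end{prop}

\begin{proof}
Push $D$ down slightly. It then meets the octagon in two arcs, which cross the original $\beta_1$ on opposite sides of $c$ and miss $\alpha_1$. We obtain a model triple in which $\beta^0_1$ and $\beta^1_1$ follow the $v$-axis and the $u$-axis in $D$, and are parallel to $\beta_1$ elsewhere. They meet once near $c$ and once outside $D$. Each of the two bigons between them contains one basepoint arc.

Make these bigons thin. Then $\bs^1$ is a small translate of $\bs^0$, and $\Theta_S$ is its top generator. The nearest-point correspondence identifies the two ends of the triple with $(\Sigma,\as,\bs,\ps)$ and $(\Sigma,\as,\bs,\qs)$. By (H3), $F_S$ sends $\xs$ to $\xs$ times the weight of the small triangle.

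This triangle runs along a thin bigon, from the top intersection of $\beta^0_1$ and $\beta^1_1$ to the point of $\xs$ on $\beta_1$. If the top intersection is the one near $c$, the triangle covers one basepoint when $c\notin\xs$ and none otherwise. If it is the other intersection, the opposite holds. Which intersection is on top is decided by the direction of the crossing near $c$, and changes with the orientation of $\Sigma$. This proves the formula for $F_S$.

The rotation $(u,v,z)\mapsto(u,-v,-z)$ preserves the saddle, $T_0$, $T_1$ and the orientation of $M$. It carries $(D,\alpha_1,\beta_1)$ to $(-D,\beta_1,\alpha_1)$. Hence the reversed surface has the same oriented local picture, and $F'_S$ is given by the same formula.
\end{proof}

\section{Maps for stable foams}\label{sec:stable}

In this section we define the map of a stable foam, by making its facets flat in a neighborhood of the incoming end.

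\subsection{Construction}

Let $(W,\cF)$ be stable, with exterior $E$ and facets $S$. Glue the abstract surface $S$ to $\partial M_0$ along its sides, using short disjoint arcs which start at the endpoints of $T_0$. Let $V$ be the oriented 3-dimensional thickening of $\partial M_0\cup S$. Let $V_0\subset V$ be a regular neighborhood of $\partial M_0\cup T_0$, and identify it with the corresponding neighborhood in $M_0$. Then $V$ is obtained from $V_0$ by adding 1-handles, with cocores $a_i\times[-1,1]$. Put
\[
\cC_-=([0,1]\times M_0)\cup_{\{1\}\times V_0}([1,2]\times V).
\]
With the facets $[0,2]\times T_0$, this is a product foam built from 4-dimensional 1-handles. Its outgoing end contains $V$, and hence contains $S$ as a flat surface. Define the \emph{thin model}
\[
N=\cS\circ\cC_- .
\]
The normal direction to $S$ in $V$ frames the facets of $N$.

By a \emph{framing} of $\cF$ we mean a nowhere zero normal vector field on $S\subset E$. Framings exist, since $S$ has no closed components.

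\begin{lem}\label{lem:thin}
A framing $\varphi$ determines a decomposition $(W,\cF)=\cC_+\circ N$, in which $\cC_+$ is a product foam and the framing of $N$ is $\varphi$. Up to isotopy, the decomposition depends only on the homotopy class of $\varphi$.
\end{lem}

\begin{proof}
The restriction of $\varphi$ to $T_0$ determines the short arcs and the identification of $V_0$, up to contractible choices. Each seam is an interval. Over it, extend the identification with the incoming vertex sphere to a trivialization of $\partial_hE$ which matches the framed sides with those of $N$. Such trivializations exist by isotopy extension, and they form a contractible space of based paths.

The model $N$ is the union of a collar of its incoming and horizontal boundary with a framed tubular neighborhood of its facets. Existence and uniqueness of collars and of framed tubular neighborhoods therefore embed $N$ in $E$, uniquely up to isotopy. Its image is a regular neighborhood of $M_0\cup\partial_hE\cup S$, with a collar of $M_1$ removed. What remains of $S$ is a collar of $T_1$, so the complement is a product foam.
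\end{proof}

We define
\begin{equation}\label{eq:stable}
F^\varphi_{W,\cF,\frs}=F_{\cC_+,\frs}\circ F_S\circ F_{\cC_-,\frs}.
\end{equation}
By Proposition~\ref{prop:product} and Lemmas~\ref{lem:flatinv} and~\ref{lem:thin}, this is a diffeomorphism invariant of the framed foam.

The exterior $E$ is obtained from $\cC_+$ by adding 3-handles at its incoming end. Hence $\frs$ is determined by its restriction to $\cC_+$. We will use this repeatedly to see that an application of the composition law involves only one term.

\subsection{Composition and independence of the framing}

\begin{prop}\label{prop:stable}
The map \eqref{eq:stable} is independent of $\varphi$. The resulting maps satisfy the composition law for stable foams. They agree with Proposition~\ref{prop:product} for product foams, and with $F_S$ for flat foams.
\end{prop}

\begin{proof}
We first prove the composition law for two framed foams whose framings agree on the common end. Write the foams as $\cC^i_+\circ\cS_i\circ\cC^i_-$ for $i=1,2$.

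The 1-handles of $\cC^2_-$ are attached in a neighborhood of the middle tangle, over which $\cC^1_+$ is a product. We can therefore attach them first, and write
\[
\cC^2_-\circ\cC^1_+=\widetilde\cC^1_+\circ\widetilde\cC^2_- .
\]
On either side, the composition law of Proposition~\ref{prop:product} has only one term. The cobordism $\widetilde\cC^1_+$ is a product over a neighborhood of $S_2$, so Lemma~\ref{lem:slide} moves $S_2$ below it.

Since the framings agree, $S_2$ leaves the outgoing tangle of $S_1$ as a smooth continuation of $S_1$. The feet of the handles of $\widetilde\cC^2_-$ lie on the far side of this continuation, away from $S_1$. Lemma~\ref{lem:slide} thus moves $S_1$ above these handles. By Lemma~\ref{lem:stack}, the composite map becomes
\[
\bigl(F_{\cC^2_+}F_{\widetilde\cC^1_+}\bigr)\circ F_{S_1\cup S_2}\circ\bigl(F_{\widetilde\cC^2_-}F_{\cC^1_-}\bigr).
\]
The last two factors come from the thin model of the composite foam, with the union of the framings. Apply Proposition~\ref{prop:product} to the two parentheses. The right one gives a single term. The left one gives a sum over the $\Spinc$ structures on $\cC^2_+\circ\widetilde\cC^1_+$ with the prescribed restrictions. Each of these extends uniquely over the thin model, so this is the sum in Theorem~\ref{thm:B}.

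Next we consider the framing. Choose levels $\tau_1<\dots<\tau_m$ of the branched cover in Lemma~\ref{lem:cover}, with exactly $j$ branch points below $\tau_j$. Taking successive neighborhoods of $M_0\cup\partial_hE\cup\{t\le\tau_j\}$ gives a decomposition
\begin{equation}\label{eq:bands}
(W,\cF)=\cC\circ N_m\circ\dots\circ N_1 .
\end{equation}
Here $\cC$ is a product foam, and each $N_j$ is the thin model of a band, that is, one 1-handle followed by a band. Fix this decomposition. For any $\varphi$, the composition law just proved writes $F^\varphi_{W,\cF,\frs}$ as the product of the maps of the pieces, with no sum. All facets of the pieces are disks, so each piece has only one framing up to homotopy. Hence $F^\varphi_{W,\cF,\frs}$ is independent of $\varphi$.

For a product foam, $\cC_-$ is a collar and $F_S$ is an isotopy map, so \eqref{eq:stable} is the map of Proposition~\ref{prop:product}.

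Finally, let $S\subset M$ be flat, with neighborhood $V$ as in Lemma~\ref{lem:slide}. Add a collar $[-1,0]\times M$ below $\cS$. In it, take the union of a collar of the bottom, $[-1,0]\times V_0$ and $[-\frac12,0]\times V$, and cut this union off just below the top. This is a copy of $\cC_-$. Its complement $\cD_0$ is a product over $V$. Moving $S$ below $\cD_0$ gives the decomposition of Lemma~\ref{lem:thin}. Therefore \eqref{eq:stable} equals
\[
F_{\cD_1}F_SF_{\cC_-}\simeq F_SF_{\cD_0}F_{\cC_-}\simeq F_S .\qedhere
\]
\end{proof}

Taking the disjoint union of a stable foam with the identity foam of $(S^3,\theta_k)$ adds a sphere with no curves to every diagram. Under \eqref{eq:theta}, it does not change the map.

\section{Construction and invariance of the cobordism maps}\label{sec:invariance}

\subsection{The zigzag identity}

Let $v$ be a vertex of $(Y,G)$ of valence $k$. Puncture the identity foam twice along $[0,1]\times\{v\}$. Declare the lower puncture to be outgoing and the upper one to be incoming. The result $Z_v$ is a foam from $(Y\sqcup S^3,G\sqcup\theta_k)$ to itself. It is stable, since its facets are rectangles and $k$ octagons.

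\begin{prop}\label{prop:zigzag}
Under the identification \eqref{eq:theta}, we have $F_{Z_v}\simeq\id$.
\end{prop}

\begin{proof}
Suppose first that $v=b$ is a $\beta$-vertex. Choose a diagram $(\Sigma,\as,\bs,\ps)$. Cut the $\beta$-handlebody along its disks, and let $O$ be the resulting ball that contains $b$. Identify $O$ with the ball of radius $2$ in $\mathbb R^3$, with $b=(0,0,1)$. We may assume that the $i$th edge at $b$ lies in a half-plane $\Pi_i$ bounded by the vertical axis, and starts at a point $p_i$ on the equator of $\partial O$. We may also assume that the traces of the $\beta$-disks on $\partial O$ lie close to $p_1$.

\smallskip
\emph{Step 1: a decomposition of $Z_b$.}
Isotope the seam into a zigzag, with the two punctures at its extrema, and move the facets in the same way in every $\Pi_i$. We obtain the following movie.

First a 1-handle joins the incoming $S^3$ to $Y$. This places a copy of $\theta_k$ in $O$, with vertices $a'=(0,0,0)$ and $b'=(0,0,-1)$ and one edge in each $\Pi_i$. Next, for $i=1,\dots,k$, a band $B_i$ in $\Pi_i$ replaces the edges $p_i\to b$ and $a'\to b'$ by $p_i\to b'$ and $a'\to b$. Finally, a 3-handle splits off the copy of $\theta_k$ with vertices $a'$ and $b$.

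The exterior of $Z_b$ is a product, so no sum over $\Spinc$ structures occurs. By Proposition~\ref{prop:stable},
\begin{equation}\label{eq:movie}
F_{Z_b}\simeq F_3\circ F_{B_k}\circ\dots\circ F_{B_1}\circ F_1,
\end{equation}
where $F_1$ and $F_3$ are the two handle maps.

\smallskip
\emph{Step 2: a common Heegaard surface.}
Add to $U_\alpha$ a small ball around $a'$, joined to $\partial O$ by a horizontal radial finger which misses the $\Pi_i$. The boundary of the finger is a tube, with a new curve $\alpha_0$. The new edges meet the small ball in basepoints $p'_1,\dots,p'_k$, which we place on its equator. What remains of $O$ is a ball $O'$ containing $b$ and $b'$.

The equatorial plane meets $O'$ in a disk, which is swept out by radial segments. The segment in $\Pi_i$ joins $p_i$ to $p'_i$ and passes through the center of $B_i$. Tilting it in one direction separates the two edges before $B_i$, and tilting it in the other separates the two edges after $B_i$.

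For $0\le j\le k$, tilt the segments in $\Pi_1,\dots,\Pi_j$ in the second direction and the other $k-j$ in the first. Interpolate, with no tilt at the finger, so that the amount of tilt is strictly increasing in $j$ elsewhere. We get disks in $O'$ with boundaries $\gamma_0,\dots,\gamma_k$. Let $\bs^j$ consist of $\gamma_j$ and a small translate of $\bs$. The disks of $\gamma_{j-1}$ and $\gamma_j$ meet $B_j$ in its arcs $a$ and $d$, and miss the other edges. Each cuts $O'$ into two cone neighborhoods of vertices. Thus $(\as\cup\alpha_0,\bs^{j-1},\bs^j)$ is a triple for $B_j$.

The curves $\gamma_j$ pass through two common points on the finger, and are otherwise disjoint. They cut the sphere $\partial O'$ into lunes. In cyclic order, these contain
\[
w,\ p_k,\dots,p_1,\ w',\ p'_k,\dots,p'_1,
\]
where $w$ and $w'$ are the auxiliary points of $b$ and $b'$. We may therefore identify $\partial O'$ with a round sphere so that the $\gamma_j$ are great circles through the poles, and the pairs $\{w,w'\}$ and $\{p_i,p_i'\}$ are antipodal. Perturb the $\gamma_j$ to generic great circles.

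\smallskip
\emph{Step 3: the product of the distinguished generators.}
The tuple $(\bs^0,\dots,\bs^k)$ is sharp. Condition (S1) is clear. On $\partial O'$, a periodic domain $P$ is a combination of hemispheres, so $P(x)+P(-x)$ is constant. If $P$ vanishes on $\ws$, the constant is zero. Then $n_{p_i}(P)+n_{p_i'}(P)=0$, and $p_i$ and $p_i'$ have the same color. If $P\ge0$, then $P$ vanishes on $\partial O'$. Away from $\partial O'$ the systems are small translates, and each basepoint shares a region with an auxiliary point. This proves (S2).

For $i<j$, the two lunes swept out between $\gamma_i$ and $\gamma_j$ miss $w$ and $w'$. They are bigons which start near the same pole for all $i<j$. Hence every $\Theta_{ij}$ uses the intersection point near this pole, together with the top points of the translates of $\bs$. Any three of these generators are joined by a class supported near the pole and in the thin strips. It vanishes on $\ps\cup\ws$. By Lemma~\ref{lem:sharp}, (H1) and induction,
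\begin{equation}\label{eq:prod}
F_{B_k}\circ\dots\circ F_{B_1}\simeq f(-,\Theta_{0k}).
\end{equation}

\smallskip
\emph{Step 4: the tube.}
Both $\gamma_0$ and $\gamma_k$ separate the $p_i$ from the $p'_i$. Isotope them into the tube, fixing these basepoints, so that they are translates of $\alpha_0$. The two thin bigons between them are now the lunes containing $w$ and $w'$.

The lune containing the $p'_i$ is a bigon which starts at $\Theta_{0k}$, and the thin bigons run in the opposite direction. In the notation of (H2), therefore,
\[
\Theta_{0k}=\Theta\times\theta^-,
\]
where $\Theta$ is the top generator for the translates of $\bs$. Apply (H2) to the tube joining $\Sigma$ to the sphere around $a'$. Equations \eqref{eq:movie} and \eqref{eq:prod} give
\[
F_{Z_b}(\xs)=F_3\bigl(f(\xs\times\theta^+,\Theta\times\theta^-)\bigr)
=F_3\bigl(f(\xs,\Theta)\times\theta^-+(\cdots)\times\theta^+\bigr)=f(\xs,\Theta).
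\]
This is the transition map to a translate of $\bs$. The identification of the outgoing end with $(Y,G)$, obtained by straightening the seam, is supported in the interior of $O$. It acts trivially on the diagram. Hence $F_{Z_b}\simeq\id$.

\smallskip
\emph{Step 5: $\alpha$-vertices.}
If $v$ is an $\alpha$-vertex, the decomposition \eqref{eq:movie} still holds. By Proposition~\ref{prop:band}, we may replace each $F_{B_i}$ by $F'_{B_i}$. The maps $F_1$ and $F_3$ are unchanged when $(\Sigma,\as,\bs)$ is replaced by $(-\Sigma,\bs,\as)$. The composition is thus the one just computed, for the reversed graph.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:A} and~\ref{thm:B}}

Call a finite set of labeled punctures \emph{good} if the punctured foam $(W^\circ,\cF^\circ)$ is stable. Its seams run from incoming to outgoing ends exactly when the labels alternate along each seam of $\cF$. Here an endpoint on $Y_0$ counts as incoming and an endpoint on $Y_1$ as outgoing.

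Good sets exist. Every facet has a side, so it suffices to choose alternating labels with at least two incoming punctures on every seam. Using \eqref{eq:theta}, define
\[
F_{W,\cF,\frs}=F_{W^\circ,\cF^\circ,\frs}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We must show that the map is independent of the good set. Sliding the punctures along the seams gives a diffeomorphism of punctured foams which fixes $Y_0$, $Y_1$ and $\frs$. It acts trivially on each $\CF(S^3,\theta_k)=R$, so it does not change the map.

Up to sliding, a good set is determined by the number of punctures on each seam, and the parity of this number is prescribed. Any two good sets therefore have a common enlargement, obtained by repeatedly inserting an adjacent pair with opposite labels.

Slide such a pair toward the outgoing endpoint $v$ of the seam of $\cF^\circ$ that contains it. The new foam is obtained from $(W^\circ,\cF^\circ)$ by taking the disjoint union with the identity foam of $(S^3,\theta_k)$, and then composing with $Z_v$. By Propositions~\ref{prop:stable} and~\ref{prop:zigzag}, the map is unchanged.

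A diffeomorphism carries good sets to good sets, which proves diffeomorphism invariance. For the identity foam, the empty set is good and Proposition~\ref{prop:product} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Choose good sets for $\cF_1$ and $\cF_2$. Enlarge the first punctured foam by identity foams on the new incoming ends of the second. Enlarge the second by identity foams on the new outgoing ends of the first. This does not change their maps. Their composition is stable, and is $(W,\cF)$ punctured at the union of the two sets. Puncturing does not affect $\Spinc$ structures, so the theorem follows from Proposition~\ref{prop:stable}.
\end{proof}

\subsection{A characterization}

\begin{prop}\label{prop:unique}
The maps $F_{W,\cF,\frs}$ are unchanged by any puncture. They are the only diffeomorphism-invariant maps which have this property, satisfy the composition law, and agree with ours on product foams and on thin models of bands. Uniqueness also holds within any class of foams that is closed under puncturing and under passing to the pieces in \eqref{eq:bands}.
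\end{prop}

\begin{proof}
A good set for a punctured foam, together with the existing punctures, is a good set for the original foam. This gives the first claim. For uniqueness, puncture until the foam is stable and apply the composition law to \eqref{eq:bands}. The sum has only one term.
\end{proof}

\section{Algebraic reductions and non-orientable surfaces}\label{sec:reductions}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
A multi-based link becomes a graph when we put a vertex between each two consecutive basepoints and reverse the $\ws$-edges. The link and the graph have the same diagrams.

Let $S_\ws$ be the union of the $\ws$-facets. It meets each fiber sphere once, positively. By Lemma~\ref{lem:spinc},
\[
\mathfrak t\mapsto\mathfrak t|_E+\PD[S_\ws]
\]
is a bijection from $\Spinc(W)$ to $\Spinc(W,\cF)$. It carries the structure $\frs_\ws$ of a generator or triangle to ours. Indeed, the two constructions agree away from the $\ws$-edges, or their traces, and the difference there is determined by evaluating $c_1$ on the spheres. In particular, the complexes coincide.

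We check the hypotheses of Proposition~\ref{prop:unique} for Zemke's maps. They are invariant and satisfy the composition law by \cite[Theorems~A and~B]{Zem}. They are unchanged by punctures by \cite[Section~12.5]{Zem}. On product foams they are the handle maps of Proposition~\ref{prop:product}, since $\alpha$-bouquets may be used by \cite[Lemma~5.9]{Zem}.

The thin model of a band is the trace of a framed 0-sphere along the link. Its map in \cite[Sections~7.3 and~12.3]{Zem} is a 1-handle map followed by a band map, which may be computed by changing the $\beta$-curves. Suppose that the band lies in a $\zs$-facet. Then the triple of \cite[Section~6]{Zem} is a triple for the band in our sense, and the class used there is the top generator for the grading defined by the $\ws$-basepoints. In the model triple, each of our auxiliary points shares a region with a $\ws$-basepoint, so this class is $\Theta_S$. For a band in a $\ws$-facet, exchange the roles of $\ws$ and $\zs$.
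\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
The foams $\cF$ and $\cF'$ have the same exterior and the same $\Spinc$ structures. Forgetting the basepoints of color $\kappa$ turns a diagram for $G_i$ into a diagram for the erased graph. On complexes and transition maps, this amounts to setting $X_\kappa=1$.

A good set for $\cF$ is good for $\cF'$, so we may assume that both are stable. By \eqref{eq:bands} and Theorem~\ref{thm:B}, it suffices to treat product foams and bands. For a product foam, one handle decomposition computes both maps.

For a band, use a special diagram and Proposition~\ref{prop:band}. If the octagon is not erased, the same formula computes both maps. If it is erased, the formula reduces to $\xs\mapsto\xs$. This is the map of the remaining rectangles.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:E}]
A disorientation of $\partial\Lambda$ gives a section of the orientation line bundle of $\Lambda$ along the boundary. Extend it to a section which is transverse to zero and vanishes somewhere on every component. Let $\cA$ be its zero set. The section orients $\Lambda\setminus\cA$, and the orientation flips across $\cA$.

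For any disorientation, the two sheets along $\cA$ induce the same orientation on it. Thus $\Lambda$ is a foam of valence two, and Theorems~\ref{thm:A} and~\ref{thm:B} apply. The boundary of the sum of the facets shows that $2[\cA]=0$ in $H_1(W,\partial W;\Z)$. The last claim now follows from Lemma~\ref{lem:spinc}.
\end{proof}

\begin{example}\label{ex:RP2}
Take the genus one diagram of $S^3$ with $\alpha\cap\beta=\{c\}$. Put two basepoints, both with variable $X$, in opposite quadrants at $c$. This is a diagram for the unknot $\theta_2$, as is the diagram with the basepoints in the other two quadrants. Together they form a special diagram for a non-orientable band.

Filling both ends of this flat foam with balls gives a projective plane in $S^4$, with one facet and one closed seam. Its invariant is a map $R\to R$. By Propositions~\ref{prop:band} and~\ref{prop:unique}, this map is multiplication by $1$ or by $X$, and the mirror image takes the other value.
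\end{example}

\end{document}
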